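\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ga}{\Gamma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\crg}{C_r^*(\ga)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exactness and local square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guentner and Kaminker proved that a finitely generated group $\ga$ embeds
uniformly in a Hilbert space, and so satisfies the Novikov conjecture, if the
inclusion of $\crg$ into the uniform Roe algebra is nuclear. We give a short
proof in which the embedding is read off from the Choi matrices of the
approximating maps, by cutting them down to balls and taking square roots.
The argument needs no positive definite kernels and no decay estimates, and it
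makes no use of the uniform Roe algebra. It therefore also proves Ozawa's
extension of the theorem to all exact groups.
\end{abstract}
\maketitle

\section{Introduction}

A metric space $(X,d)$ is \emph{uniformly embeddable} in a Hilbert space if it
admits a map $f$ into one with
\[
  \rho_-(d(x,y))\le \|f(x)-f(y)\|\le \rho_+(d(x,y))\qquad (x,y\in X),
\]
where $\rho_\pm:[0,\infty)\to[0,\infty)$ are non-decreasing and tend to
infinity. For a countable group, metrized by a proper length function, this
property has the following consequence, due to Yu \cite{yu} and, in this
generality, to Skandalis, Tu and Yu \cite{sty}.

\begin{thm}\label{thm:yu}
If a countable group is uniformly embeddable in a Hilbert space, then its
Baum--Connes assembly map is injective. In particular, the group satisfies the
Novikov conjecture.
\end{thm}

On the analytic side, a theorem of Kirchberg says that $\crg$ is exact precisely
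when its inclusion into $\B(l^2(\ga))$ is a nuclear map; see
\cite[Section~3.9]{bo}. Guentner and Kaminker \cite{gk} deduced uniform
embeddability from nuclearity of the inclusion into the smaller algebra
$UC^*(\ga)$, the uniform Roe algebra. From an approximating map $T$ they form
the kernel
\begin{equation}\label{eq:kernel}
  u(s,t)=\langle\delta_s,T(\lambda_{st^{-1}})\delta_t\rangle .
\end{equation}
They show that it is positive definite and, using the condition on the range,
that it decays away from the diagonal. A sequence of such kernels is combined
into a function of negative type, from which a Hilbert space is constructed.

Ozawa \cite{ozawa} and Anantharaman-Delaroche \cite{ad} removed the condition on
the range. They first use a weak$^*$ density argument to replace $T$ by a map
built from finitely supported vectors, so that \eqref{eq:kernel} has finite
width. The kernel is then realized by vectors, and these are assembled in a
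direct sum. This has become the standard proof \cite{bo,willett}, and it is the
shortest one we have found in the literature.

In this note we give a more direct proof of the following theorem. It contains
the main result of \cite{gk}, which concerns finitely generated groups, together
with the extension just described.

\begin{thm}\label{thm:intro}
Let $\ga$ be a countable group. If the inclusion of $\crg$ into $UC^*(\ga)$, or
merely into $\B(l^2(\ga))$, is nuclear, then $\ga$ is uniformly embeddable in a
Hilbert space. Consequently $\ga$ satisfies the Novikov conjecture.
\end{thm}

The point is that decay away from the diagonal does not have to be proved or
arranged. Let $P$ be any bounded positive operator, and let $\chi_x$ be a slowly
varying cut-off function centred at $x$. The operator $(\chi_xP\chi_x)^{1/2}$
lives on a ball about $x$, and it varies slowly with $x$ because the square root
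is uniformly continuous. Its $x$-th column is the vector we need. Nuclearity
supplies a suitable $P$ with no further work, namely a Choi matrix. Thus the
kernel, the decay estimate or density argument, and the construction of a Hilbert
space from a kernel are all replaced by one lemma about finite matrices. Apart
from the Cauchy--Schwarz inequality, that lemma uses only the operator
monotonicity of the square root.

Several ingredients are borrowed. Testing the approximation of
$\lambda_{st^{-1}}$ on $\delta_s$ and $\delta_t$ is the idea of \cite{gk}, and
the final direct sum is Yu's \cite{yu}; see also \cite[Proposition~4.9]{ad}.
Square roots of kernels appear in \cite{ozawa,gk2}. The square root of a Choi
matrix, followed by taking pointwise norms, is used in \cite[Section~5.5]{bo} to
derive property~A from nuclearity of the uniform Roe algebra. In those arguments
the operator already belongs to the uniform Roe algebra, or to matrices over it,
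and this is what localizes its square root. The step that we believe to be new is
to cut off first, separately about each point, so that boundedness is enough.

Sections~\ref{sec:roots} and~\ref{sec:exact} contain the whole proof, with
Theorem~\ref{thm:yu} quoted for the last assertion, as it is in \cite{gk}.
Section~\ref{sec:A} applies the same lemma to spaces of bounded geometry.

\section{Positive operators and local square roots}\label{sec:roots}

Throughout this section $X$ is a metric space in which balls are finite. Inner
products are linear in the second variable. On $M_k=M_k(\C)$ we use the trace
$\tr$ with $\tr 1=k$, the trace norm $\|\cdot\|_1$ and the Hilbert--Schmidt norm
$\|\cdot\|_2$. Recall that $\|b^*c\|_1\le\|b\|_2\|c\|_2$ and
$|\tr(ab)|\le\|a\|\,\|b\|_1$.

A bounded operator $A$ on $\C^k\otimes l^2(X)$ is a matrix of blocks
$A(x,y)\in M_k$. A column of blocks consists of $k$ ordinary columns, so
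\begin{equation}\label{eq:column}
  \sum_{z\in X}\|A(z,y)\|_2^2\le k\|A\|^2 .
\end{equation}
We also need the familiar inequality
\begin{equation}\label{eq:root}
  \|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}\qquad (A,B\ge0).
\end{equation}
To see it, put $c=\|A-B\|^{1/2}$. Then $A\le B+c^2\le(B^{1/2}+c)^2$, so
$A^{1/2}\le B^{1/2}+c$ by operator monotonicity, and the roles of $A$ and $B$ can
be exchanged.

\begin{lem}\label{lem:local}
Let $P$ be a bounded positive operator on $\C^k\otimes l^2(X)$ with
$\tr P(x,x)=1$ for all $x$, and let $R>0$. There are non-negative unit vectors
$\xi_x\in l^2(X)$, with $\xi_x$ supported in the open ball $B(x,2R)$, such that
\[
  \langle\xi_x,\xi_y\rangle\ge\|P(x,y)\|_1-\sqrt{2k\|P\|\,d(x,y)/R}
  \qquad\text{whenever } d(x,y)\le R .
\]
\end{lem}

\begin{proof}
Let $h$ be $1$ on $[0,1]$, $0$ on $[2,\infty)$ and affine on $[1,2]$, and let
$\chi_x$ be multiplication by $z\mapsto h(d(x,z)/R)$. Define
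\[
  Q_x=(\chi_xP\chi_x)^{1/2},\qquad \xi_x(z)=\|Q_x(z,x)\|_2 .
\]
The matrix $\chi_xP\chi_x$ is supported on the finite set
$B(x,2R)\times B(x,2R)$, hence so is its square root. This gives the support of
$\xi_x$.

Suppose that $d(x,y)\le R$. The cut-off $\chi_x$ equals $1$ at both $x$ and $y$,
so
\[
  P(x,y)=Q_x^2(x,y)=\sum_z Q_x(z,x)^*Q_x(z,y).
\]
For $y=x$, taking the trace gives $\|\xi_x\|=1$. In general, taking the trace
norm gives
\begin{align*}
  \|P(x,y)\|_1
   &\le\sum_z\xi_x(z)\,\|Q_x(z,y)\|_2\\
   &\le\sum_z\xi_x(z)\bigl(\xi_y(z)+\|(Q_x-Q_y)(z,y)\|_2\bigr)\\
   &\le\langle\xi_x,\xi_y\rangle+\sqrt k\,\|Q_x-Q_y\|,
\end{align*}
where the last step uses the Cauchy--Schwarz inequality and \eqref{eq:column}.
Finally, $h$ is $1$-Lipschitz, so $\|\chi_x-\chi_y\|\le d(x,y)/R$, and
\eqref{eq:root} yields
\[
  \|Q_x-Q_y\|^2\le\|\chi_xP\chi_x-\chi_yP\chi_y\|\le2\|P\|\,d(x,y)/R .\qedhere
\]
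\end{proof}

Since $R$ may be chosen after $P$, the sizes of $k$ and $\|P\|$ do no harm. Yu's
direct sum now gives a criterion for embeddability.

\begin{thm}\label{thm:criterion}
Suppose that for all $r,\epsilon>0$ there are $k\ge1$ and a bounded positive
operator $P$ on $\C^k\otimes l^2(X)$ such that
\begin{equation}\label{eq:P}
  \tr P(x,x)=1\ \text{ for all }x,\qquad
  \|P(x,y)\|_1\ge1-\epsilon\ \text{ whenever }d(x,y)\le r .
\end{equation}
Then $X$ is uniformly embeddable in a Hilbert space.
\end{thm}

\begin{proof}
For each $n\ge1$ take $P$ as in \eqref{eq:P} with $r=n$ and $\epsilon=2^{-n}$.
Apply Lemma~\ref{lem:local} with $R=R_n\ge n$ so large that
$\sqrt{2k\|P\|n/R_n}\le2^{-n}$, and call the resulting vectors $\xi^n_x$. The
quantity
\[
  \|\xi_x^n-\xi_y^n\|^2=2-2\langle\xi_x^n,\xi_y^n\rangle
\]
is always at most $2$. It is at most $2^{2-n}$ if $d(x,y)\le n$, and it equals
$2$ if $d(x,y)\ge4R_n$, because the supports are then disjoint. Therefore
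\[
  2\,\#\{n:4R_n\le d(x,y)\}\ \le\ \sum_{n\ge1}\|\xi_x^n-\xi_y^n\|^2
  \ \le\ 2d(x,y)+4 .
\]
Both bounds are finite non-decreasing functions of $d(x,y)$ that tend to
infinity. So, for any base point $o$, the formula
$f(x)=(\xi_x^n-\xi_o^n)_{n\ge1}$ defines a uniform embedding of $X$ into
$\bigoplus_n l^2(X)$.
\end{proof}

\section{Exactness}\label{sec:exact}

Let $\ga$ be a countable group and $l$ a proper length function on it, for
example a word length if $\ga$ is finitely generated. We use the metric
$d(s,t)=l(st^{-1})$. The algebra $\crg$ is generated by the unitaries
$\lambda_g\delta_t=\delta_{gt}$ on $l^2(\ga)$. An operator has \emph{finite
width} if its matrix entries vanish beyond some distance from the diagonal, and
$UC^*(\ga)$ is the norm closure of such operators. Thus
\[
  \crg\subseteq UC^*(\ga)\subseteq\B(l^2(\ga)).
\]

A unital inclusion $\mathcal A\subseteq\mathcal D$ of $C^*$-algebras is
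\emph{nuclear} if, for every finite set $F\subset\mathcal A$ and every
$\epsilon>0$, there are $k\ge1$ and unital completely positive maps
$\phi:\mathcal A\to M_k$ and $\psi:M_k\to\mathcal D$ with
$\|\psi(\phi(a))-a\|\le\epsilon$ for all $a\in F$. (Allowing completely positive
contractions gives the same notion \cite[Section~2.2]{bo}.) Enlarging
$\mathcal D$ preserves nuclearity, so Theorem~\ref{thm:intro} follows from
Theorem~\ref{thm:yu} and the next result.

\begin{thm}\label{thm:main}
If the inclusion $\crg\subseteq\B(l^2(\ga))$ is nuclear, then $\ga$ is uniformly
embeddable in a Hilbert space.
\end{thm}

\begin{proof}
Given $r,\epsilon>0$, choose $\phi$ and $\psi$ as above for the finite set
$F=\{\lambda_g:l(g)\le r\}$. Let $e_{ij}$ be the matrix units of $M_k$. We check
\eqref{eq:P} for the Choi matrix
\[
  P=\sum_{i,j}e_{ij}\otimes\psi(e_{ij}).
\]
It is positive, since $\psi$ is completely positive and
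$\sum e_{ij}\otimes e_{ij}$ is $k$ times a projection. By linearity,
\[
  \tr\bigl(a^{\mathsf T}P(s,t)\bigr)=\langle\delta_s,\psi(a)\delta_t\rangle
  \qquad(a\in M_k),
\]
where $a^{\mathsf T}$ is the transpose. Taking $a=1$ gives $\tr P(s,s)=1$. If
$d(s,t)\le r$, put $g=st^{-1}$ and take $a=\phi(\lambda_g)$. Then
$\|a^{\mathsf T}\|=\|a\|\le1$ and $\lambda_g\delta_t=\delta_s$, so
\[
  \|P(s,t)\|_1\ge|\langle\delta_s,\psi(a)\delta_t\rangle|
  \ge|\langle\delta_s,\lambda_g\delta_t\rangle|-\epsilon=1-\epsilon .
\]
Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\section{Positive operators and property A}\label{sec:A}

The group law played almost no part above, and the argument carries over to a
metric space $X$ of \emph{bounded geometry}, meaning that balls of any given
radius have uniformly bounded cardinality. The algebra $UC^*(X)$ is defined as
before. Such a space has Yu's \emph{property~A} if and only if, for all
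$r,\epsilon>0$, there are $S>0$ and unit vectors $\xi_x\in l^2(X)$ supported in
$B(x,S)$ with $\|\xi_x-\xi_y\|\le\epsilon$ whenever $d(x,y)\le r$; see
\cite{willett}.

That (i) implies (iii) below is a theorem of Sako \cite{sako}. His proof passes
through modular theory and the operator norm localization property, and it also
covers the weaker hypothesis of local reflexivity, which ours does not.

\begin{thm}
For a metric space $X$ of bounded geometry the following are equivalent.
\begin{enumerate}
\item[(i)] The inclusion $UC^*(X)\subseteq\B(l^2(X))$ is nuclear.
\item[(ii)] For all $r,\epsilon>0$ some bounded positive operator satisfies
\eqref{eq:P}.
\item[(iii)] $X$ has property~A.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i) and fix $r,\epsilon>0$. Among the pairs $(x,y)$ with $d(x,y)\le r$,
each shares its first or its second coordinate with boundedly many others. A
greedy colouring therefore divides these pairs into finitely many graphs of
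partial bijections. These define a finite set $F$ of partial isometries of finite
width such that, whenever $d(x,y)\le r$, some $v\in F$ has $v\delta_y=\delta_x$.
The proof of Theorem~\ref{thm:main}, with $v$ in place of $\lambda_g$, now gives
(ii).

Lemma~\ref{lem:local}, with $R$ large, shows that (ii) implies (iii). Finally,
property~A implies that the identity map of $UC^*(X)$ is nuclear
\cite[Theorem~5.3]{sty}, and this gives (i).
\end{proof}

For a group, the proof of Theorem~\ref{thm:main} verifies (ii) using only $\crg$.
We thus recover Ozawa's theorem that exact groups have property~A.

\section{Remarks}

\begin{enumerate}
\item The proof in \cite{gk} uses nuclearity only through approximation by unital
completely positive maps $T$ of finite rank. Our method works from that
hypothesis too, with $k=1$ and again with no condition on the range. Write
$T=\sum_{i=1}^m\omega_i(\cdot)S_i$, with $\omega_i\in\crg^*$ and
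$S_i\in\B(l^2(\ga))$, and let $u$ be the kernel \eqref{eq:kernel}. For finitely
supported $\eta\in l^2(\ga)$, the operator
$W\zeta=\sum_t\eta(t)\,\delta_t\otimes\lambda_t^*\zeta$ from $l^2(\ga)$ to
$l^2(\ga)\otimes l^2(\ga)$ has norm $\|\eta\|$, and
\[
  W^*(S_i\otimes1)W=\sum_{s,t}\overline{\eta(s)}\,\eta(t)\,
  \langle\delta_s,S_i\delta_t\rangle\,\lambda_{st^{-1}}\in\crg .
\]
The matrices $[T(\lambda_s\lambda_t^*)]$ are positive, so
\begin{align*}
  0\le\sum_{s,t}\overline{\eta(s)}\,u(s,t)\,\eta(t)
   &=\sum_i\omega_i\bigl(W^*(S_i\otimes1)W\bigr)\\
   &\le\|\eta\|^2\sum_i\|\omega_i\|\,\|S_i\|.
\end{align*}
Hence $u$ is the matrix of a bounded positive operator. Moreover $u(s,s)=1$ and
$|u(s,t)-1|\le\|T(\lambda_{st^{-1}})-\lambda_{st^{-1}}\|$, so
Theorem~\ref{thm:criterion} applies with $P=u$.

\item The construction is effective. The Choi matrix in the proof of
Theorem~\ref{thm:main} has norm at most $k$, so for $\epsilon\le1$ one may take
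$R=2k^2r/\epsilon^2$ in Lemma~\ref{lem:local}. A factorization through $M_k$ with
error $\epsilon$ on the ball of radius $r$ thus yields unit vectors $\xi_s$,
supported within distance $4k^2r/\epsilon^2$ of $s$, such that
$\|\xi_s-\xi_t\|^2\le4\epsilon$ whenever $d(s,t)\le r$.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ad}
C.~Anantharaman-Delaroche, \emph{Amenability and exactness for dynamical systems
and their $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{354} (2002),
4153--4178. Numbering as in the April 2000 text of arXiv:math/0005014.

\bibitem{bo}
N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional
approximations}, Graduate Studies in Mathematics, vol.~88, Amer. Math. Soc.,
2008.

\bibitem{gk}
E.~Guentner and J.~Kaminker, \emph{Exactness and the Novikov conjecture},
Topology \textbf{41} (2002), 411--418; arXiv:math/0001074.

\bibitem{gk2}
E.~Guentner and J.~Kaminker, \emph{Exactness and uniform embeddability of
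discrete groups}, J. London Math. Soc. (2) \textbf{70} (2004), 703--718.

\bibitem{ozawa}
N.~Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad.
Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.

\bibitem{sako}
H.~Sako, \emph{Finite-dimensional approximation properties for uniform Roe
algebras}, arXiv:1212.5900.

\bibitem{sty}
G.~Skandalis, J.-L. Tu and G.~Yu, \emph{The coarse Baum--Connes conjecture and
groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem{willett}
R.~Willett, \emph{Some notes on property A}, arXiv:math/0612492.

\bibitem{yu}
G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform
embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
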